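\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,stmaryrd}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{prob}[thm]{Problem}
\newtheorem{rem}[thm]{Remark}

\newcommand{\ax}{\mathtt{ax}}
\newcommand{\parr}{\bindnasrepma}
\newcommand{\AC}{\mathsf{AC}^0}
\newcommand{\Nguyen}{Nguy\~{\^e}n}

\title[Bracketings and proof nets with Mix]{Bracketings, unique perfect
matchings and proof nets with Mix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of \Nguyen's theorem that correctness of MLL+Mix proof
structures is equivalent to uniqueness of a perfect matching, and is decidable
in linear time. It rests on one certificate: an ordering of the vertices in
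which the matching edges behave as brackets. Such an ordering makes uniqueness
evident, spells out a sequent calculus proof, and can be read off a depth-first
blossom search. The only result used without proof is the set union data
structure of Gabow and Tarjan. The same argument sequentializes MLL+Mix proof
nets in linear time, which \Nguyen{} left open.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Recognizing proofs among graphs}

Girard's proof nets~\cite{Gir} draw the proofs of multiplicative linear logic
(MLL) as graphs. They sit inside a larger, locally defined class of
\emph{proof structures}, and one wants to tell them apart from the rest and to
recover their derivations. For MLL both tasks take linear time~\cite{Gue,MO}.
We consider MLL with the Mix rule~\cite{FR}, together with a question from
matching theory.

\begin{prob}[\textsc{MixCorr}]
Decide whether a given proof structure is an MLL+Mix proof net.
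\end{prob}

\begin{prob}[\textsc{MixSeq}]
Compute a derivation of a given MLL+Mix proof net.
\end{prob}

\begin{prob}[\textsc{UniquenessPM}]
Decide whether a given perfect matching of a graph is its only one.
\end{prob}

\begin{thm}\label{main}\leavevmode
\begin{enumerate}
\item[(a)] \textsc{MixCorr} and \textsc{UniquenessPM} are equivalent under
many-one reductions computable both in linear time and in $\AC$.
\item[(b)] Both problems can be decided in linear time.
\item[(c)] \textsc{MixSeq} can be solved in linear time.
\end{enumerate}
\end{thm}

Parts (a) and (b) are the main theorem of \Nguyen~\cite{Ngu}. For
\textsc{MixSeq} he obtained the bound $O(n(\log n)^2(\log\log n)^2)$, and he
asked for~(c).

\subsection{Earlier proofs}

The proof in~\cite{Ngu} starts from the Danos--Regnier criterion~\cite{DR,FR},
which says that the proof nets are the structures without switching cycles.
Two translations, Retor\'e's RB-graphs~\cite{Ret} and a new
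\emph{proofification}, then exchange switching cycles and alternating cycles.
Linear time comes from the uniqueness test of Gabow, Kaplan and
Tarjan~\cite{GKT}, used as a black box. A third translation,
\emph{graphification}, serves to reprove the criterion from Kotzig's bridge
theorem~\cite{Kot}, and to sequentialize with the help of a dynamic
bridge-finding structure~\cite{HRT}.

Some of these ingredients have other proofs. Nenashev~\cite{Nen} proves
Kotzig's theorem by a minimal counterexample. Di~Guardia, Laurent, Tortora de
Falco and Vaux Auclair~\cite{DLTV} derive the Danos--Regnier criterion from a
cusp minimization lemma, which also extends to the additives. These arguments
do not give linear time. The work closest to our algorithm is
Babenko's~\cite{Bab}, which generalizes the test of~\cite{GKT} to
skew-symmetric graphs and computes a recursive decomposition certifying
acyclicity, in linear time. It normalizes degrees, rewrites the graph by
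trimming buds, lifts circuits back through the trimmings, and maintains an
acyclic barrier for each bud. It does not consider proof nets.

\subsection{Contributions}

We replace the recursive decompositions by a single condition on an ordering
of the vertices, which we call a \emph{bracketing}. This shortens both halves
of the proof.

In Section~\ref{sec:equiv}, one round of four implications proves the
soundness of graphification and the Danos--Regnier criterion together, and
turns a bracketing into a derivation at constant cost per link. RB-graphs and
dynamic bridge-finding are not needed.

In Section~\ref{sec:linear}, we open the black box. The search works in the
unmodified graph and maintains no certificate. When it ends, we list the
vertices in an order determined by the run. That this order is a bracketing
follows from the exit condition of the main loop, applied twice.

The constructions themselves are borrowed. Graphification is \Nguyen's, and
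our converse translation is a minor variant of his. The search is in substance
Edmonds's blossom search~\cite{Edm} in the depth-first form of~\cite{GKT,Bab}.
A bracketing can be seen as a flattened form of Retor\'e's inductive
description of unique perfect matchings~\cite{Ret}, or of Babenko's weak
decomposition; it is also related to the bridge deletion orderings
of~\cite{Ngu2}. What we contribute is this form of the certificate, the proofs
it allows, and part~(c).

\section{Preliminaries}

Graphs are finite, undirected and loopless. Parallel edges are allowed, and two
of them form a cycle; the graphs produced by our reduction will be simple.
Cycles do not repeat vertices. Running times refer to a random access machine
with words of logarithmic size.

\subsection{Perfect matchings and bracketings}

Let $M$ be a perfect matching of a graph $G=(V,E)$. The edges of $M$ are called
\emph{matching edges}.

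\begin{defi}
A \emph{bracketing} of $(G,M)$ is a linear order on $V$ in which every matching
edge $yx$, with $y<x$, is the only edge from $\{v : y\le v<x\}$ to
$\{w : w\ge x\}$.
\end{defi}

We write orders as words. For example, join two triangles $yab$ and $xcd$ by an
edge $yx$, and take $M=\{yx,ab,cd\}$. Then $y\,a\,b\,x\,c\,d$ is a bracketing.

Any non-empty word listing $V$ can be written $y\,U\,x\,U'$ with $yx\in M$.
Directly from the definition, it is a bracketing if and only if
\begin{equation}\label{split}\tag{$*$}
\begin{gathered}
\text{$yx$ is the only edge between $yU$ and $xU'$, and}\\
\text{$U$ and $U'$ are bracketings of the subgraphs they induce.}
\end{gathered}
\end{equation}
The first line ensures that $U$ and $U'$ are unions of matching edges.

\begin{lem}\label{bracket}
$M$ is the unique perfect matching of $G$ if and only if $(G,M)$ has a
bracketing.
\end{lem}

\begin{proof}
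We use induction on $|V|$, the empty graph being trivial. In a bracketing
$y\,U\,x\,U'$, the set $yU$ has odd size and only $yx$ leaves it. So every
perfect matching consists of $yx$ and of perfect matchings of $U$ and $U'$,
which are unique by induction.

Conversely, let $M$ be unique. By~\eqref{split} and induction, it is enough to
find a bridge $yx\in M$: let $yU$ be the component of $y$ once this edge is
deleted. Such a bridge exists by Kotzig's theorem, which we prove by a second
induction on $|V|$, using Edmonds's shrinking operation.

Take a longest path $v_1\dots v_{2k}$ whose edges $v_{2j-1}v_{2j}$ are all in
$M$. If $v_{2k}$ has degree one, its edge is a bridge. Otherwise a non-matching
edge leaves $v_{2k}$, and by maximality it ends on the path and closes a cycle
$C$. This cycle is odd, or else exchanging its matching and non-matching edges
would give another perfect matching. Contract $C$ to a vertex, keeping parallel
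edges and discarding loops. What remains of $M$ is a perfect matching of $G/C$.
It is unique, because an odd cycle minus any vertex has a perfect matching, so
that every perfect matching of $G/C$ extends to $G$. It therefore contains a
bridge of $G/C$, and this is a bridge of $G$.
\end{proof}

We claim no novelty for the last paragraph. It is there to make part~(a)
independent of Section~\ref{sec:linear}, which proves the existence of
bracketings again.

\subsection{Proof structures and proof nets}

We use the definitions of~\cite{Ngu}.

\begin{defi}
A \emph{proof structure} is a non-empty directed acyclic multigraph whose
vertices, called \emph{links}, are labeled $\ax$, $\otimes$ or $\parr$. An
$\ax$-link has no incoming arc and at most two outgoing arcs. Every other link
has two incoming arcs, its \emph{premises}, and at most one outgoing arc.

The \emph{(MLL+Mix) proof nets} are the proof structures generated by four
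rules:
\begin{itemize}
\item $\ax$: a single $\ax$-link is a proof net;
\item $\otimes$: to two disjoint proof nets, add a $\otimes$-link with one
premise coming from each;
\item $\parr$: to a proof net, add a $\parr$-link with both premises coming
from it;
\item Mix: take the disjoint union of two proof nets.
\end{itemize}
A \emph{derivation}, or \emph{sequentialization}, is a tree of such rules. Each
node records its rule and the link it introduces, if any.
\end{defi}

\begin{defi}
A set of arcs is \emph{admissible} if every link is incident to zero or two of
its arcs, and it never contains both premises of a $\parr$-link. A
\emph{switching cycle} is a cycle, directions being ignored, whose set of arcs
is admissible.
\end{defi}

Thus the admissible sets are the vertex-disjoint unions of switching cycles.

\section{The two reductions}\label{sec:equiv}

\subsection{From links to matching edges}

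\begin{defi}[\cite{Ngu}]
The \emph{graphification} of a proof structure $\pi$ is the following graph
with a perfect matching. Each link $l$ gives a matching edge $a_lb_l$. Each
premise of $l$ is assigned a \emph{port} in $\{a_l,b_l\}$: the two ports are
different for a $\otimes$-link and equal for a $\parr$-link. Each arc from $k$
to $l$ produces two non-matching edges, joining its port to $a_k$ and to $b_k$.
An edge produced twice is included once.
\end{defi}

\begin{thm}\label{four}
Let $\pi$ be a proof structure with graphification $(G,M)$. The following are
equivalent:
\begin{enumerate}
\item $\pi$ is a proof net;
\item $\pi$ has no switching cycle;
\item $M$ is the unique perfect matching of $G$;
\item $(G,M)$ has a bracketing.
\end{enumerate}
Moreover, a bracketing can be turned into a derivation of $\pi$ in linear time.
\end{thm}

\begin{proof}
$(1)\Rightarrow(2)$. No rule creates a switching cycle: a newly added
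$\otimes$-link lies on no cycle, and a cycle through a newly added $\parr$-link
uses both of its premises.

$(2)\Rightarrow(3)$. Let $N\ne M$ be a perfect matching. For each edge of
$N\setminus M$, select an arc that produced it. The selected arcs are distinct,
since the two edges produced by an arc share its port. A link $l$ is incident
to no selected arc if $a_lb_l\in N$, and to two otherwise. The premises of a
$\parr$-link share their port, so they are not both selected. We have found a
non-empty admissible set.

$(3)\Rightarrow(4)$ is Lemma~\ref{bracket}.

$(4)\Rightarrow(1)$. We use induction on the number of links. Write the
bracketing as $y\,U\,x\,U'$. Let $l$ be the link of the edge $yx$, and let
$L,L'$ be the sets of links whose matching edges lie in $U,U'$. Since $yx$ is
the only edge between $yU$ and $xU'$:
\begin{itemize}
\item no arc leaves $l$, as its port would be adjacent to both $y$ and $x$;
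\item no arc joins $L$ and $L'$;
\item a premise of $l$ comes from $L$ if its port is $y$, and from $L'$ if its
port is $x$.
\end{itemize}
So $L$ and $L'$, when non-empty, are proof structures whose graphifications are
bracketed by $U$ and $U'$. By induction they are proof nets. If $l$ is a
$\otimes$-link, it has a premise from each, and we apply the $\otimes$-rule. If
$l$ is a $\parr$-link, we combine $L$ and $L'$ by Mix if both are non-empty,
then apply the $\parr$-rule. If $l$ is an $\ax$-link, we combine it by Mix with
those of $L,L'$ that are non-empty.

Once the position of each vertex in the word is tabulated, this recursion
spends constant time per link.
\end{proof}

The equivalence of (1) and (2) is the Danos--Regnier criterion for MLL+Mix.

\subsection{From matching edges to tensors}

\begin{defi}[after~\cite{Ngu}]
The \emph{proofification} of $(G,M)$ has the following links.
\begin{itemize}
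\item Each non-matching edge $\varepsilon$ gives an $\ax$-link
$\ax_\varepsilon$.
\item Each vertex, with incident non-matching edges
$\varepsilon_1,\dots,\varepsilon_d$, gives a \emph{chain} $c_0,\dots,c_d$. Here
$c_0$ is an $\ax$-link, and for $i\ge1$, $c_i$ is a $\parr$-link with premises
from $c_{i-1}$ and $\ax_{\varepsilon_i}$.
\item Each matching edge $uv$ gives a $\otimes$-link with premises from the
last links of the chains of $u$ and $v$.
\item One more $\ax$-link is isolated, so that the structure is never empty.
\end{itemize}
\end{defi}

\begin{prop}\label{proofification}
The admissible sets of the proofification are in bijection with the perfect
matchings of $G$, the empty set corresponding to $M$.
\end{prop}

\begin{proof}
An admissible set avoids the single arc of each $c_0$. At a $\parr$-link it
uses either nothing, or one premise and the outgoing arc. Hence it either
avoids a given chain, or enters it from exactly one $\ax_\varepsilon$ and
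follows it to its $\otimes$-link. The remaining constraint is that it uses both
arcs or neither at each $\ax_\varepsilon$ and at each $\otimes$-link.

So the set is determined by the set $F$ of edges $\varepsilon$ whose links it
visits, and the possible $F$ are the matchings in $E\setminus M$ that cover
both ends or neither end of each edge of $M$. These are exactly the sets
$N\setminus M$ with $N$ a perfect matching, and $N\setminus M$ determines $N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(a)]
By Theorem~\ref{four}, a proof structure is a proof net if and only if the
perfect matching of its graphification is unique. By
Proposition~\ref{proofification} and $(1)\Leftrightarrow(2)$, a perfect
matching is unique if and only if its proofification is a proof net.

Both constructions take one pass over the incidence lists. They are also
first-order definable from the ordered input, hence in $\AC$: apart from
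incidence, one only needs the first, next and last premise of a link, or
non-matching edge at a vertex, in the input order. No renumbering is required,
since unused link names can be filled with isolated $\ax$-links.
\end{proof}

\section{Finding a bracketing in linear time}\label{sec:linear}

\subsection{A depth-first search}

The search discovers the matching edges one at a time. A vertex is \emph{new}
until its matching edge is discovered. A call $\textsc{Search}(x)$, with $x$
new, discovers the matching edge $e$ at $x$; we refer to it as \emph{the call
$e$}. We write $x_e=x$ for the \emph{foot} of $e$, and $y_e$ for its other end.
The edge $e$ is \emph{open} during the call and \emph{closed} afterwards. The
nesting of the calls arranges the discovered edges in a rooted forest $T$.

A discovered edge is \emph{live} until it is \emph{absorbed}, which never
happens to a root. The \emph{owner} of a discovered vertex is the nearest live
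ancestor in $T$ of its matching edge, that edge included. The \emph{bag} $B_e$
of a live edge $e$ is the set of vertices it owns, minus $x_e$. In particular,
\emph{$x_e$ and all vertices of $B_e$ are discovered during the call $e$}.

\medskip
\noindent\textbf{The call $e$} starts with $B_e=\{y_e\}$. As long as one of the
following rules applies to some non-matching edge $vw$ with $v\in B_e$, it
applies one. When none applies, it closes $e$.
\begin{description}
\item[Grow] If $w$ is new, call $\textsc{Search}(w)$.
\item[Reject] If $w$ is the foot of an open edge, possibly $e$, stop the whole
search.
\item[Absorb] If $w\in B_g$ for a closed live edge $g$, then $e$ absorbs all
live edges on the path of $T$ from $g$ up to $e$, including $g$ and excluding
$e$.
\end{description}
The main program calls \textsc{Search} on new vertices until none is left.
\medskip

Absorbing $h$ moves $B_h$ and $x_h$ into $B_e$. No other bag is affected, so
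the bag of a closed edge stays fixed while that edge is live. For Absorb to
make sense, we need that
\begin{equation}\label{desc}\tag{$**$}
\text{whenever Absorb applies, $g$ is a proper descendant of $e$.}
\end{equation}
Indeed, $v$ was not new when $g$ closed, or Grow would have applied to $wv$. So
the call $e$ began before the call $g$ ended, and it is still running.

The search terminates, since each step discovers, absorbs or closes an edge.

\begin{prop}\label{reject}
If the search rejects, then $M$ is not unique.
\end{prop}

\begin{proof}
Call a vertex set \emph{factor-critical} if deleting any one of its vertices
leaves a set with a perfect matching. Singletons are factor-critical. An edge
between two disjoint factor-critical sets extends to a perfect matching of
their union. Now consider a cyclic sequence of disjoint factor-critical sets,
each joined to the next by an edge. If its length is even, pairing off
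consecutive sets gives a perfect matching of the union that contains any
prescribed joining edge. If its length is odd, the union is factor-critical:
delete a vertex from one set and pair off the others.

Let $h_0,\dots,h_k$ be the successive live edges on a descending path of $T$.
In the sequence
\[
\{x_{h_0}\},\ B_{h_0},\ \{x_{h_1}\},\ B_{h_1},\ \dots,\ \{x_{h_k}\},\ B_{h_k},
\]
each set is joined to the next, by a matching edge or by the edge along which
Grow reached $x_{h_i}$. (The latter started in the bag of the parent of $h_i$,
and that bag is now part of $B_{h_{i-1}}$.)

For Absorb, take $h_0=e$ and $h_k=g$, and omit the first set. Then $vw$ closes
an odd cyclic sequence whose union is the enlarged $B_e$. By induction, all
bags are factor-critical. For Reject, take $x_{h_0}=w$ and $h_k=e$. Then $vw$
closes an even cyclic sequence, whose union is a union of matching edges and
has a perfect matching containing $vw\notin M$. Complete it with $M$ elsewhere.
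\end{proof}

Suppose now that the search does not reject, and let $B_e$ denote the bag of
$e$ at its closing. Call two edges \emph{peers} if they were absorbed by the
same edge, or if neither was absorbed. Define words
\[
W_e=y_e\,W_{h_1}\cdots W_{h_r}\,x_e,
\]
where $h_1,\dots,h_r$ are the edges absorbed by $e$, \emph{in the order in
which they closed}. Thus $W_e$ lists $B_e$ and then $x_e$. Let $W$ be the
concatenation of the words of the unabsorbed edges, also in closing order.

\begin{prop}\label{accept}
If the search does not reject, then $W$ is a bracketing.
\end{prop}

\begin{proof}
Suppose that an edge $vw\ne e$ has $v\in B_e$ and $w\ge x_e$. It is a
non-matching edge, because $B_e\setminus\{y_e\}$ is a union of matching edges.
Choose the outermost such $e$ for this $v$ and $w$. Then either $w=x_e$, or $w$
lies in $W_f$ for a peer $f$ that closed after $e$.

No rule applied to $vw$ when $e$ was about to close. So $w$ was neither new nor
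the foot of an open edge. This excludes $w=x_e$. It also shows that $f$ had
already been discovered, and so was open. Hence $w\ne x_f$, that is,
$w\in B_f$.

From then until the closing of $f$, only $f$ and its descendants can absorb
edges. None of them absorbs $e$, whose absorber, if any, is that of $f$. So
when $f$ was about to close, $e$ was closed and live, and Absorb applied to
$wv$. This is a contradiction.
\end{proof}

\subsection{Each edge is examined at most twice}

Owners are computed with the incremental tree set union structure, which also
underlies the linear-time algorithms of~\cite{Gue,MO,GKT}.

\begin{thm}[Gabow and Tarjan~\cite{GT}]\label{gt}
Start with a tree consisting of a live root. An on-line sequence of $s$
operations of the following kinds, creating at most $n$ nodes, can be performed
in time $O(n+s)$: add a live leaf; make a non-root node cease to be live; find
the nearest live ancestor of a node, the node itself included.
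\end{thm}

\begin{prop}\label{time}
The search can be run, and $W$ computed, in time $O(|V|+|E|)$.
\end{prop}

\begin{proof}
The call $e$ keeps a list of vertices to scan. The list starts with $y_e$ and
receives the foot of each edge that $e$ absorbs. To scan $v$, examine each
non-matching edge $vw$ once, and apply the rule that fits at that moment, if
any. Close $e$ when all vertices on the list have been scanned.

Every vertex is scanned at most once. Apply Theorem~\ref{gt} to $T$ with a
dummy root added. One query for the owner of $w$ selects the rule, and Absorb
uses one further query per absorbed edge. The total time is linear. To build
$W$, go through the edges in closing order, append each to the list of its
absorber (or to a top-level list), and unfold the definition.

It remains to check that no rule applies when $e$ is closed in this way,
assuming that this held at all earlier closings. Let $vw$ be a non-matching
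edge with $v\in B_e$. It was examined from $v$ at some time $t$ during the call
$e$, possibly in a nested call. So $w$ is no longer new. If $w$ were the foot
of an open edge, that edge would have been open at time $t$, and we would have
rejected.

Finally, suppose that $w\in B_g$ with $g$ closed and live. By~\eqref{desc}, $g$
is a proper descendant of $e$. Moreover, $g$ was discovered before $t$. This is
clear if $w$ was not new at time $t$. If it was new, it became the foot of an
edge discovered at time $t$, and $w\in B_g$ makes $g$ a proper ancestor of that
edge. Two cases remain. If $g$ was closed at time $t$, it was absorbed then. If
$g$ was open, then $v$ was owned by $g$ or by a descendant of $g$; as $g$ is
live, this is still so, contrary to $v\in B_e$. Both cases are impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(b) and (c)]
By Propositions~\ref{reject}, \ref{accept} and~\ref{time}, in linear time we
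either learn that $M$ is not unique or obtain a bracketing, which proves
uniqueness by Lemma~\ref{bracket}. Run on the graphification of $\pi$, this
decides whether $\pi$ is a proof net. If it is, Theorem~\ref{four} turns the
bracketing into a derivation in linear time.
\end{proof}

\section{Conclusion}

A bracketing is at once a certificate of uniqueness for a perfect matching and
a derivation of a proof net. Computing one settles correctness and
sequentialization together, so both now have the same linear bound with Mix as
without it. The statements of~\cite{Ngu} on the parallel complexity of
\textsc{MixCorr} involve proof nets only through Theorem~\ref{main}(a), and
follow from it as they do there.

One question from~\cite{Ngu} that we leave open is whether linear time can be
reached without Theorem~\ref{gt}. Here that theorem only speeds up the
computation of owners: ordinary union-find gives the same algorithm at the
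price of an inverse Ackermann factor.

\end{document}
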